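\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
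\title{Sharp exponents in Murty's problem and\\ in the Sato--Tate law over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety of $\GL_2$-type over a global function field, with coefficient field of degree $g\ge2$. Let $\Pi(x)$ count the places of norm at most $x$ at which the Frobenius trace is rational. We prove that $\Pi(x)\ll x^{3/4+\eps}$, and that the exponent $3/4$ is best possible in every characteristic. For every odd $g\ge3$ we exhibit abelian varieties with real multiplication for which we prove an asymptotic formula for these places, of size $x^{1/2+1/(2g)}/\log x$. For odd $g\ge5$ we also determine the true exponent of the error term in their Sato--Tate law, which is $1-1/(2g)$. Thus the function field analogues of Murty's conjecture and of the square-root error term are false. All results are unconditional.
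\end{abstract}

\section{Introduction}
For the prime number theorem, the Riemann hypothesis gives the correct exponent of the error term. For Frobenius classes in a compact Lie group it gives much less than is expected. Under GRH, Murty \cite{Mu85} obtained the error $x^{3/4+\eps}$ in the Sato--Tate law of a non-CM elliptic curve, whereas Akiyama and Tanigawa \cite{AT} predict $x^{1/2+\eps}$. Bucur, Fit\'e and Kedlaya \cite{BFK} treated abelian varieties, and Amri \cite{Am} recently lowered their conditional exponent to $1-1/(d+1)$, where $d$ is the dimension of the Sato--Tate group. One would like to know whether the drift of these exponents towards $1$ is only a defect of the method.

The same gap appears in problems of Lang--Trotter type. Take a newform of weight two, without CM or inner twists, whose coefficient field has degree $g$. Let $\Pi(x)$ count the primes $p\le x$ with $a_p\in\Q$. Murty \cite[Conjecture 3.4]{Mu99} predicted that $\Pi(x)$ has order $\sqrt x/\log x$ for $g=2$, has order $\log\log x$ for $g=3$, and is bounded for $g\ge4$. For $g=2$, Van Hirtum \cite{VH} proposed the constant, and Wang \cite{Wang} and Amri \cite{Am} reached the exponent $6/7$ under Riemann and holomorphy hypotheses. Related infinitude theorems are proved in \cite{ST,MST}.

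Over a global function field these hypotheses are theorems of Weil and Deligne \cite{De}, so one can ask what the exponents really are. Our first result gives the optimal uniform exponent in Murty's problem (Theorems \ref{upper} and \ref{sharp}). Every abelian variety of $\GL_2$-type, in the sense of Definition \ref{type}, satisfies
\[
\Pi(x)\ll x^{3/4+\eps},
\]
and in every characteristic there is one with $g=2$ for which $3/4$ cannot be lowered. These extremal examples are fourfolds with quaternionic multiplication. For threefolds with real multiplication the optimal exponent is $2/3$. For ordinary varieties we prove $\Pi(x)\ll x^{1/2+1/(2g)}/\log x$.

Our second result solves both counting problems for certain abelian varieties of odd dimension $g$ with real multiplication and Sato--Tate group $\SU(2)^g$. For $g\ge3$ we prove an asymptotic formula with the Sato--Tate and finite-place factors of a Lang--Trotter model, but of size $x^{1/2+1/(2g)}/\log x$ (Theorem \ref{asym}). For $g\ge5$ we show that the largest error $\mathcal E(x)$ in the Sato--Tate law, over all intervals of traces, satisfies
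\[
\mathcal E(x)=x^{1-\frac1{2g}+o(1)}=x^{1-\frac3{2d}+o(1)}
\]
(Theorem \ref{ST}). Over function fields, then, a saving of order $1/d$ as in \cite{BFK,Am} is the most that holds in general.

The cause of both phenomena is that the traces are divisible by a fractional power of the norm of the place. This cannot happen at a prime of degree one of a number field. Our results neither prove nor disprove the conjectures over $\Q$, and we do not expect our bound to be sharp for ordinary varieties.

The upper bound replaces the non-abelian $\ell$-adic and archimedean conditions by one abelian $p$-adic condition, in a tower of Igusa type. Katz \cite{Ka} used Igusa curves in the Lang--Trotter problem for elliptic curves. The growth of ramification in such towers was studied by Gross \cite{Gr} and Kramer-Miller \cite{KM}, and we give a direct proof of the bound we need. The examples of odd dimension live on strata of Goren and Oort \cite{GO}, which Tian and Xiao \cite{TX} relate to Shimura curves. We count their points by class numbers, as Birch \cite{Bi} did for elliptic curves; the size of the isogeny classes is the one predicted in \cite{STs}. We average the class numbers with the series of Zagier \cite{Za}, in the manner of Soundararajan and Young \cite{SY}.

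Section \ref{prelim} treats slopes and isogeny classes, and Section \ref{padic} constructs the $p$-adic tower. The main theorems are proved in Section \ref{appl}. The appendix contains the computations with Euler products.

\paragraph{Notation and terminology.}
We write $F$ for the function field of a smooth geometrically connected curve $U$ over $\F_q$, of characteristic $p$. The norm of a place $v$ is $Nv$, and $\pi_F(x)\asymp x/\log x$ counts the places with $Nv\le x$. We discard finitely many places without comment. The field $K$ is totally real of degree $g\ge2$, with ring of integers $\cO$, discriminant $d_K$ and different $\fd$. We put $K_p=K\otimes\Q_p$, $\cO_p=\cO\otimes\Z_p$ and $e(y)=e^{2\pi iy}$. Implied constants may depend on $\eps$, on $p$, and on the fields, algebras and families that have been fixed.

\section{Preliminary results on slopes and isogeny classes}\label{prelim}
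\subsection{Abelian varieties of $\GL_2$-type}
Let $D$ be a totally indefinite quaternion algebra over $K$, possibly $M_2(K)$. Fix a maximal order $\cO_D$ and a positive involution $*$. A \emph{$D$-variety} is an abelian variety of dimension $2g$ with an action of $\cO_D$. It has a polarization inducing $*$ \cite[Lemma 9.2]{Ko}. At a prime $\lambda\nmid p$ where $D$ splits, its rational Tate module is $W_\lambda^{\oplus2}$, where $W_\lambda$ has dimension two over $K_\lambda$ and cyclotomic determinant. Over $\F_Q$, Frobenius has characteristic polynomial $X^2-aX+Q$ on $W_\lambda$. We call $a\in\cO$ the \emph{trace}.

A $D$-variety has \emph{index} $j\in\{1,\dots,g\}$ if, for every $\p\mid p$, the slopes of its $\p$-divisible group are $(g\mp j)/2g$. Over $\F_Q$ the slopes are the valuations of the two roots, normalized so that $Q$ has valuation $1$. Index $g$ means ordinary.

\begin{defn}\label{type}
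An abelian variety $A/F$ is \emph{of $\GL_2$-type with coefficient field $K$} if $\dim A=2g$ and $\End^0_F(A)=\End^0_{\overline F}(A)=D$ for some $D$ as above. We write $a_v$ for its trace at $v$ and put
\[
\Pi(x)=\#\{v: Nv\le x,\ a_v\in\Q\}.
\]
\end{defn}

The condition on endomorphisms excludes CM and inner twists. If $D=M_2(K)$, then $A$ is isogenous to $A_0^2$, where $A_0$ has dimension $g$ and real multiplication by $K$; we use the same notation for $A_0$. After an isogeny we may assume that $\cO_D$ acts on $A$.

\begin{lem}\label{mono}
Let $A$ be of $\GL_2$-type.

{\rm(i)} Let $S$ be a finite set of primes $\ell\ne p$ above which $D$ splits. The geometric fundamental group has open image in $\prod_{\ell\in S}\prod_{\lambda\mid\ell}\SL(W_\lambda)$.

{\rm(ii)} Either $\Pi(x)$ is bounded, or almost all fibres have the same index $j$. If $j=1$, then $K$ has only one prime above $p$. If $D=M_2(K)$, then $j\equiv g\pmod 2$.
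\end{lem}
\begin{proof}
By the theorem of Zarhin and Mori \cite[Ch.~XII]{MB}, every open subgroup of the Galois group acts semisimply on the Tate module, with commutant $D\otimes\Q_\ell$. So the representations $W_\sigma$, for $\sigma:K\to\overline\Q_\ell$, stay irreducible and distinct on every open subgroup. They have the same determinant, so none is a twist of another. By Goursat's lemma the derived group of the Zariski closure is $\SL_2^g$. Commutators are geometric, and a Zariski dense compact subgroup of a semisimple $\ell$-adic group is open. Different $\ell$ are independent up to finite index, because the images are virtually pro-$\ell$. This proves (i).

Shrink $U$ until the Newton polygons are constant. At $\p$ the slopes are $(1\mp\gamma_\p)/2$, each with multiplicity $2[K_\p:\Q_p]$, so $\gamma_\p[K_\p:\Q_p]\in\Z$. If a remaining place has rational trace, all $\gamma_\p$ equal one number $\gamma$. If $\gamma=0$, the ratio of the two roots is a root of unity of bounded order at every place, contrary to (i). Hence $j=g\gamma$ is an integer, and it is at least the number of primes above $p$. The parity follows by applying the same integrality to $A_0$.
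\end{proof}

\subsection{Standard lattices}
Let $B$ be a $D$-variety of index $j$ over a perfect field, with contravariant Dieudonn\'e module $M$. Put
\[
\Phi=p^{j-g}\sF^{2g},\qquad \Psi=p^{j-g}\sV^{2g}.
\]
Then $\Phi\Psi=\Psi\Phi=p^{2j}$, and both operators have slopes $0$ and $2j$. We call $B$ and $M$ \emph{standard} if $\Phi$ and $\Psi$ preserve $M$, that is, if they are isogenies. In that case Fitting's lemma gives $M=M'\oplus M''$, with $\Phi$ bijective on $M'$ and $\Psi$ bijective on $M''$. This notion and part (i) below are adapted from Zink \cite{Zi}.

\begin{lem}\label{std}
{\rm(i)} There is an $\cO_D$-linear isogeny of degree $O(1)$ between $B$ and a standard $D$-variety.

{\rm(ii)} Over $\overline\F_p$, the algebra of $D$-linear endomorphisms of each isoclinic part of $M[1/p]$ is $K_p$. The standard $\cO_D$-stable Dieudonn\'e lattices in $M[1/p]$ form $O(1)$ orbits under $K_p^\times\times K_p^\times$.
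\end{lem}
\begin{proof}
The slopes are non-negative, so $M_\infty=\sum_{i\ge0}\Phi^iM$ is a lattice. The images of the partial sums in $M_\infty/pM_\infty$ increase strictly until they fill it. Hence $M_\infty=\sum_{i<4g}\Phi^iM$. The same argument applies to $\Psi$, so $\sum_{i,k<4g}\Phi^i\Psi^kM$ is standard. This proves (i).

The endomorphism algebra of an isoclinic part at $\p$ is central simple over $\Q_p$, of degree $2[K_\p:\Q_p]$. Counting dimensions shows that the centralizer of $D_\p$ is $K_\p$. By the Skolem--Noether theorem the isocrystal with its $D$-action does not depend on $B$. The lattice $M'$ is spanned by its $\Phi$-invariants. These form a lattice in a fixed finite-dimensional $\Q_p$-space, stable under the ring generated by $W(\F_{p^{2g}})$, $\sF$, $\sV$ and $\cO_D$. That ring is an order in a semisimple algebra, so the Jordan--Zassenhaus theorem gives finitely many orbits. The same holds for $M''$.
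\end{proof}

\subsection{Isogeny classes of index one}
Suppose that $K$ has a single prime $\p$ above $p$. The trace of a $D$-variety of index one over $\F_Q$ satisfies
\begin{equation}\label{box}
p^{-m}a\in\cO,\qquad |\sigma(p^{-m}a)|\ll Q^{1/2g}\quad\text{for all }\sigma:K\to\R,
\end{equation}
where $p^m$ is the largest power of $p$ not exceeding $Q^{(g-1)/2g}$. So there are $O(Q^{1/2})$ possible traces, and $O(Q^{1/2g})$ of them are rational.

\begin{pro}\label{class}
{\rm(i)} Let $B/\F_Q$ have index one, trace $a$ and Frobenius $\beta$. Then $E=K[\beta]$ is a CM field in which $\p$ splits. The standard $D$-varieties with trace $a$ form a disjoint union of principal homogeneous spaces under groups $\Pic(R)$. Here $R$ runs over the $\cO$-orders of $E$ that contain $\beta$ and are maximal at $\p$ and at the ramified primes of $D$. Each $R$ occurs at least once and at most $O(1)$ times. The total number of these varieties is $O(Q^{1/2+\eps})$.

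{\rm(ii)} Conversely, let a Weil $Q$-number $\beta$ generate a CM quadratic extension $E/K$, with valuations $(g\mp1)/2g$ above $\p$. Suppose that $D_\p$ has invariant $(g-1)/2$, and that no other ramified prime of $D$ splits in $E$. Then $\beta$ is the Frobenius of a $D$-variety.
\end{pro}
\begin{proof}
The two roots have different valuations, so $E$ is CM and $\p$ splits. By Tate's theorem $\End^0_D(B)=E$, and the $D$-varieties with trace $a$ correspond to the $E^\times$-orbits of families of stable lattices in the Tate and Dieudonn\'e modules of $B$. At a split prime $\lambda\nmid p$ of $D$, these are the $\cO[\beta]$-lattices in $E_\lambda$, and each is principal over its ring of multipliers. At a ramified prime $\lambda\nmid p$ they form a chain, with at most two $E_\lambda^\times$-orbits and maximal ring of multipliers. At $\p$ we use Lemma \ref{std}. This gives the decomposition.

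The regulators of the orders $R$ are bounded above and below, so the Brauer--Siegel theorem gives
\begin{equation}\label{BS}
|\Pic(R)|=N(\operatorname{disc}_{R/\cO})^{1/2+o(1)}.
\end{equation}
The discriminant divides the part of $a^2-4Q$ prime to $\p$, whose norm is at most $(4Q)^g/Q^{g-1}$. There are $O(Q^\eps)$ orders, and (i) follows.

For (ii), let $B_0$ be the simple variety attached to $\beta$, and let $C=\End^0(B_0)$ have dimension $c^2$ over $\Q(\beta)$. By Honda--Tate theory \cite{Ta}, the algebra $C\otimes_{\Q(\beta)}E$ has invariants $(g\mp1)/2$ above $\p$ and is split elsewhere. So it has the Brauer class of $D\otimes_KE$. A simple bimodule for these two algebras has dimension $2c$ over $E$. It defines an action of $D\otimes_KE$ on a power of $B_0$ of dimension $2g$.
\end{proof}

\begin{lem}\label{mult}
Let $A\to U$ be a family of $D$-varieties of index one. Its generic fibre is of $\GL_2$-type, with endomorphism algebra $D$, if and only if each trace occurs at $O(Q^{1/2+\eps})$ points of $U(\F_Q)$.
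\end{lem}
\begin{proof}
Suppose that $\End^0_{\overline F}(A)=D$. By Lemma \ref{std}(i) and Proposition \ref{class}, it is enough to bound, uniformly in $t$, the number of $t'$ with an $\cO_D$-linear isogeny $f:A_t\to A_{t'}$ of bounded degree. Fix a polarization $\theta$ of $A$. Then $f^*\theta_{t'}=\theta_t\mu$, where $\mu\in K$ has bounded norm and bounded denominator. After multiplying $f$ by a unit of $\cO$, we may take $\mu$ in a finite set. Such isogenies are parametrized by a scheme of finite type, whose image in $U\times U$ is constructible. If a fibre of this image were infinite, $A_{\overline F}$ would be isogenous to $A_t$, whose endomorphism algebra is larger than $D$. So the fibres are finite, and hence uniformly bounded.

Suppose that $\End^0_{\overline F}(A)\ne D$. On some open subgroup, either one $W_\sigma$ is reducible, or all are irreducible and two are isomorphic. In the first case the geometric monodromy of $W_\sigma$ is finite, since its identity component is semisimple \cite{De}. Then there are $O(1)$ traces on $U(\F_Q)$. In the second case $\sigma(a_t)=\pm\tau(a_t)$ for two distinct embeddings $\sigma,\tau$. The traces then lie in two proper subspaces of $K$, and \eqref{box} allows only $O(Q^{(g-1)/2g})$ of them. As $\#U(\F_Q)\sim Q$, the multiplicity bound fails in both cases.
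\end{proof}

\section{The $p$-adic framework}\label{padic}
Let $A$ be of $\GL_2$-type and of index $j$. For a place $v$, let $\alpha_v\in K_p$ be the root of $X^2-a_vX+Nv$ that has the smaller valuation at every $\p$.

\subsection{The character and its ramification}
\begin{pro}\label{tower}
After shrinking $U$, there is a continuous character $\kappa:\pi_1(U)\to\cO_p^\times$ with
\[
\kappa(\mathrm{Frob}_v)=\alpha_v^{2g}\,Nv^{\,j-g}.
\]
If a connected cover of $U_{\overline\F_q}$ of degree $n$ is dominated by the cover defined by $\kappa\bmod p^{2jk}$, then its genus is $O(np^{2gk})$.
\end{pro}
\begin{proof}
Isogenies and purely inseparable extensions of $F$ change neither the places nor the traces. So we may assume that $A$ is standard. Put $P=p^{2g}$ and $U'=U\otimes\F_{q^{2g}}$.

\emph{Construction.} Let $G_k$ be the kernel of $\Phi^k:A\to A^{(P^k)}$. On each geometric fibre it is the $p^{2jk}$-torsion of the part of larger slope. Hence $\Psi:G_k^{(P)}\to G_k$ is an isomorphism. By Lang's theorem, the pair $(G_k,\Psi)$ comes from a group scheme $G_k^0$ over $\F_P$ after a finite \'etale cover of $U'$. The $G_k^0$ form an isoclinic $p$-divisible group, on which $\pi_1(U')$ acts $\cO_D$-linearly. By Lemma \ref{std}(ii) it acts through a character $\kappa'$ with values in $\cO_p^\times$.

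At a place $w$ of norm $P^m$, Frobenius acts by $\Psi^m=\alpha_wNw^{(j-g)/2g}$, after inverting $\kappa'$ if necessary. Let $\kappa$ be the composite of $\kappa'$ with the transfer from $\pi_1(U)$. It has the stated values, and by Chebotarev's theorem its restriction to $\pi_1(U')$ is $\kappa'^{\,2g}$.

\emph{Degeneration of $\Psi$.} Choose a complete curve $C/\overline\F_q$, generically \'etale over $U$, on which $A$ is semistable. If $j<g$, the $p$-rank is zero, so $A$ has good reduction everywhere and $\Phi,\Psi$ extend. If $j=g$, they extend to the semi-abelian model as $\sF^{2g}$ and $\sV^{2g}$. In both cases $G_k$ extends to a finite flat group scheme on $C$. There are exact sequences, compatible with $\Psi$,
\[
0\longrightarrow G_1\longrightarrow G_k\longrightarrow H\longrightarrow0,\qquad H=G_{k-1}^{(P)}.
\]
Work at a point of $C$ not over $U$, with uniformizer $z$. Let $h_k$ be the least integer such that $z^{h_k}$ kills the cokernel of the map induced by $\Psi$ on the coordinate rings of $G_k$ and $G_k^{(P)}$. Factor $\Psi$ as
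\[
G_k^{(P)}\longrightarrow G_k\times_HH^{(P)}\longrightarrow G_k.
\]
The second map is a base change of $H^{(P)}\to H$. The first is, locally for the flat topology, a base change of $G_1^{(P)}\to G_1$. Therefore $h_k\le h_1+Ph_{k-1}$, and $h_k\ll P^k$.

\emph{Ramification.} Write $h=h_k$ and normalize $\operatorname{ord}z=1$. The local extension $L$ cut out by $\kappa'\bmod p^{2jk}$ is generated by the solutions of a vector equation
\[
x^{(P)}=Tx,\qquad\text{with $T$ and $z^hT^{-1}$ integral}.
\]
These solutions form the coordinate ring of $G_k^0$. They are integral, and a non-zero solution has $\operatorname{ord}x\le h$.

Let $L'$ be another finite extension, and suppose we have an algebra map $\cO_L\to\cO_{L'}/z^{2h+1}$ over $\overline\F_q[[z]]$. It sends a solution to a vector $x'$ with $x'^{(P)}-Tx'=\delta$ and $\operatorname{ord}\delta\ge2h+1$. The map $y\mapsto T^{-1}(\delta+y^{(P)})$ is a contraction of the ball $\operatorname{ord}y\ge h+1$. Its fixed point gives an exact solution $x'+y$. Distinct solutions remain distinct, since their difference has a coordinate dividing $z^h$. So $L$ embeds in $L'$.

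This is Fontaine's property $(P_m)$ for $m=2h+1$. By \cite[Propositions 1.3 and 1.5]{Fo}, that property implies that the different of $L$ has order less than $m+1$. The Riemann--Hurwitz formula now bounds the genus of the cover of $C$ by $O(P^k)$ times its degree. The same bound follows for the covers of $U$ that it dominates, because $(2\,\mathrm{genus}-2)/\mathrm{degree}$ does not decrease in a separable tower.
\end{proof}

\subsection{The image of the character}
Zariski density is not enough here, because $\cO_p^\times$ has closed subgroups that are not algebraic. We use the $p$-adic theorem of Waldschmidt \cite{Wal} in the following form. If the entries of a $g\times n$ matrix are $p$-adic logarithms of algebraic numbers, and are linearly independent over $\Q$, then its rank is at least $gn/(g+n)$.

\begin{pro}\label{open}
The image of the geometric fundamental group under $\kappa$ is open in $\cO_p^\times$.
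\end{pro}
\begin{proof}
Let $\widetilde K\subset\overline\Q_p$ be the Galois closure of $K$, with embeddings $\sigma_1,\dots,\sigma_g:K\to\widetilde K$. Put $n=g^2$. We first find places $v_0,\dots,v_n$ such that the numbers
\[
\Delta_{im}=\sigma_i(a_{v_m}^2-4Nv_m)
\]
are independent in $\widetilde K^\times/\widetilde K^{\times2}$. For each pair $(i,m)$ choose a different large prime $\ell$ that splits in $\widetilde K$, and an embedding $\iota_{im}:\widetilde K\to\Q_\ell$. Every open subgroup of $\SL_2(\Q_\ell)$ has elements whose discriminant is a non-zero square, and elements whose discriminant is a non-square. By Lemma \ref{mono}(i) and Chebotarev's theorem, we can arrange that $\iota_{im}(\Delta_{i'm'})$ is a non-square exactly when $(i',m')=(i,m)$. This gives the independence.

Suppose that $\prod\sigma_i(\kappa(\mathrm{Frob}_{v_m}))^{c_{im}}$ is a root of unity, with $c_{im}\in\Z$. Apply the automorphism that changes the sign of $\sqrt{\Delta_{im}}$ alone, and divide. We find that $(\sigma_i(\alpha_{v_m})^2/Nv_m)^{c_{im}}$ is a root of unity. Taking valuations gives $c_{im}=0$. So the $g(n+1)$ logarithms are linearly independent over $\Q$.

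The $n$ vectors
\[
\deg v_0\cdot\log\kappa(\mathrm{Frob}_{v_m})-\deg v_m\cdot\log\kappa(\mathrm{Frob}_{v_0})\qquad(1\le m\le n)
\]
lie in the Lie algebra of the geometric image. By Waldschmidt's theorem they span a space of dimension at least $g^2/(g+1)>g-1$.
\end{proof}

\section{Arithmetic applications}\label{appl}
\subsection{The optimal exponent in Murty's problem}
\begin{thm}\label{upper}
Every abelian variety of $\GL_2$-type with coefficient field of degree $g\ge2$ satisfies $\Pi(x)\ll x^{3/4+\eps}$. More precisely, if its index is $j$, then
\begin{align}
\Pi(x)&\ll x^{\frac12+\frac{g}{2g+2j(g-1)}}/\log x&&\text{for every }j,\label{up1}\\
\Pi(x)&\ll x^{\frac12+\frac1{2g}+\eps}&&\text{for }j=1.\label{up2}
\end{align}
\end{thm}
\begin{proof}
Let $Q=q^n$, and let $Z$ be the number of points of $U(\F_Q)$ with rational trace. At most $Z/n$ places of degree $n$ have rational trace. For $j=1$, Lemma \ref{mult} and \eqref{box} give $Z\ll Q^{1/2+1/2g+\eps}$, and \eqref{up2} follows.

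For general $j$, let $\Gamma$ be the image of $\kappa$ in $\cO_p^\times/\Z_p^\times(1+p^{2jk}\cO_p)$, and let $\Gamma^0$ be its geometric part. Proposition \ref{open} gives $|\Gamma^0|\gg p^{2jk(g-1)}$. If $a_t$ is rational, then $\alpha_t\in\Q_p$, so $t$ has $|\Gamma|$ rational preimages in the cover with group $\Gamma$. This cover has $[\Gamma:\Gamma^0]$ geometric components, each of genus $O(p^{2gk}|\Gamma^0|)$ by Proposition \ref{tower}. Weil's bound gives
\[
Z\ll Q\,p^{-2jk(g-1)}+Q^{1/2}p^{2gk}.
\]
Choose $k$ so that the two terms have the same order, and sum over $n$. This proves \eqref{up1}.

For $j\ge2$ the exponent in \eqref{up1} is at most $\frac12+\frac g{6g-4}\le\frac34$. With Lemma \ref{mono}(ii), this proves the first assertion.
\end{proof}

A threefold with real multiplication has $j=1$ or $j=3$, unless $\Pi(x)$ is bounded. So it satisfies $\Pi(x)\ll x^{2/3+\eps}$. The next theorem, with $g=2$ and $g=3$, shows that the exponents $3/4$ and $2/3$ are optimal.

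\begin{thm}\label{sharp}
Let $p$ be inert in $K$. Over some global function field of characteristic $p$ there is an abelian variety of $\GL_2$-type, with coefficient field $K$, such that
\[
\limsup_{x\to\infty}\frac{\log\Pi(x)}{\log x}=\frac12+\frac1{2g}.
\]
If $g$ is odd, we may take $D=M_2(K)$.
\end{thm}
\begin{proof}
Choose an odd prime $l\ne p$ that splits completely in $K$, and a prime $\fl\mid l$. Let $D=M_2(K)$ if $g$ is odd. Otherwise let $D$ be ramified exactly at $\p$ and $\fl$. Fix an integer $N\ge3$ prime to $pl$.

\emph{Many varieties with rational trace.} Let $p^m\equiv1\pmod{lN^2}$ and $Q=p^{2gm}$. There are $\gg p^m$ integers $b$ such that
\[
|b|\le p^m,\qquad p\nmid b,\qquad b\equiv2\pmod{N^2},\qquad \Bigl(\frac{b^2-4}{l}\Bigr)=-1.
\]
Let $\varpi$ be a root of $X^2-bX+p^{2m}$ and put $\beta=p^{(g-1)m}\varpi$. Proposition \ref{class}(ii) applies to $\beta$. The number $(\varpi-1)/N$ is integral. The order $R=\cO[(\varpi-1)/N]$ has discriminant $(b^2-4p^{2m})/N^2$, which is prime to $pl$ and has norm $\asymp Q$. By Proposition \ref{class}(i) and \eqref{BS}, we obtain in all
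\begin{equation}\label{many}
\gg Q^{1/2+1/2g-\eps}
\end{equation}
standard $D$-varieties over $\F_Q$ of index one with rational trace. Their $N$-torsion is rational, since $\beta\in1+NR$.

\emph{Polarizations of bounded degree.} Let $B$ be one of these varieties. The symmetric maps $B\to B^\vee$ compatible with $*$ form an invertible $\cO$-module $\mathcal P(B)$, because the Rosati involution fixes exactly $K$ in $E$. For $\ell\ne p$, the compatible alternating forms on $T_\ell B\cong\cO_D\otimes\Z_\ell$ form a module of rank one over $\cO\otimes\Z_\ell$. It contains $\mathcal P(B)\otimes\Z_\ell$ as a saturated submodule, so the two are equal. The degree of a local generator is therefore independent of $B$, and it is a unit for almost all $\ell$. At $p$ the same argument applies to the geometric Dieudonn\'e module, for which Lemma \ref{std}(ii) leaves finitely many possibilities. As the narrow class group of $K$ is finite, $B$ has a compatible polarization of degree at most a constant $c$.

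\emph{The curve.} The $D$-varieties with a compatible polarization of degree at most $c$ and a full level $N$ structure have a fine moduli scheme of finite type over $\F_p$. Let $\cX$ be the reduced locally closed subscheme on which they are standard of index one. A given $D$-variety carries $O(1)$ such structures up to isomorphism. Hence Proposition \ref{class} and \eqref{box} give $\#\cX(\F_Q)\ll Q^{1+\eps}$, and $\dim\cX\le1$ by the Lang--Weil estimate.

Choose $q$ of the same form as $Q$, so that all geometric components of $\cX$ are defined over $\F_q$. Then the smooth locus $U$ of some one-dimensional component contains $Q^{1/2+1/2g-o(1)}$ of the points \eqref{many}, for infinitely many $Q=q^n$. Only $O(Q^{1/2})$ of them are defined over a smaller field. Each trace occurs $O(Q^{1/2+\eps})$ times on $U$, so the family is of $\GL_2$-type by Lemma \ref{mult}. This gives the lower bound, and \eqref{up2} gives the upper bound.
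\end{proof}

\subsection{The Sato--Tate distribution on a Goren--Oort curve}\label{GOsec}
From now on $g\ge3$ is odd, $p$ is odd and inert in $K$, and
\[
q=p^g,\qquad r=(g-1)/2,\qquad Q=q^n,\qquad Y=p^{n/2}=Q^{1/2g}.
\]
Consider the moduli stack over $\F_q$ of principally polarized abelian $g$-folds with real multiplication by $\cO$. Their Dieudonn\'e modules decompose as $M=\bigoplus_{i\in\Z/g}M_i$. Each $M_i$ has rank two, and $\sF:M_i\to M_{i+1}$ has cokernel of length one. Let $\cX$ now denote the locus where
\begin{equation}\label{stratum}
\sF^2M_{i-1}=pM_{i+1}\quad\text{holds for all $i\ne0$ and fails for $i=0$.}
\end{equation}
This is the stratum on which exactly the partial Hasse invariants with $i\ne0$ vanish. It is smooth of pure dimension one \cite{GO}.

Put $\phi=p^{-r}\sF^g$. The equalities in \eqref{stratum} say that $M_i=(p^{-1}\sF^2)^{i/2}M_0$ for even $i$, and $M_i=(p^{-1}\sF^2)^{(i-g)/2}M_0$ for odd $i$, where $0\le i<g$. Under these identifications, $\sF:M_i\to M_{i+1}$ becomes $\phi$ for even $i$ and $p\phi^{-1}$ for odd $i$. The failure at $i=0$ says that $\phi^2M_0\not\subset pM_0$. By Fitting's lemma, the modules satisfying \eqref{stratum} therefore correspond exactly to the lattices
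\begin{equation}\label{split}
M_0=M_0'\oplus M_0'',\qquad \phi M_0'=M_0',\quad \phi M_0''=pM_0'',
\end{equation}
with summands of rank one. In particular, the squares of these varieties are standard of index one.

As $\cX$ is reduced, $\phi$ is an isogeny of the universal family. It acts $q$-linearly on the $0$-th component of $H^1_{\rm dR}$. Let $U\to\cX$ be the $\F_q^\times$-torsor of its non-zero fixed vectors. An automorphism of a geometric point of $\cX$ is a root of unity, and it acts on $M_0'$ through an embedding into $K_p$. Roots of unity in $K_p$ are distinct modulo $p$. So the points of $U$ have no non-trivial automorphisms, and $U$ is a smooth curve. We show below that it is geometrically connected. Let $A\to U$ be the universal family.

A point of $U(\F_Q)$ has Frobenius $p^{rn}\varpi$ and trace $p^{rn}b$, where $\varpi^2-b\varpi+p^n=0$. Call $b\in\cO$ \emph{admissible} if $b\equiv1\pmod p$ and all its conjugates lie in $(-2Y,2Y)$. Embed $K$ in $\R^g$, and let
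\[
w(x)=\prod_{i=1}^g\frac1{2\pi}\sqrt{\max(0,4-x_i^2)}
\]
be the Sato--Tate density. The series $\cL(s,b)$ is defined in the appendix.

\begin{pro}\label{count}
The number $\nu(b)$ of points of $U(\F_Q)$ with trace $p^{rn}b$ is zero unless $b$ is admissible. For admissible $b$,
\[
\nu(b)=q\sqrt{d_K}\;Y^g\,w(b/Y)\,\cL(1,b).
\]
\end{pro}
\begin{proof}
The operator $\phi^n$ acts on $M_0'/p$ by $b$. So the fibre of $U$ over a point of $\cX(\F_Q)$ has $q-1$ rational points if $b\equiv1\pmod p$, and none otherwise. It remains to count the points of $\cX(\F_Q)$, each weighted by $1/|\mathrm{Aut}|$.

The isogeny class exists by Proposition \ref{class}(ii). Let $\chi$ be the character of $E/K$, and let $\ff_b$ be the conductor of $\cO[\varpi]$. The lattices \eqref{split} form a single orbit under $(E\otimes\Q_p)^\times$. So for each order $R$ of conductor $\ff\mid\ff_b$, the unpolarized varieties with ring $R$ form one principal homogeneous space under $\Pic(R)$.

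The principal polarizations of such a variety $B$ are the positive generators of the module $\mathcal P(B)$ of symmetric $\cO$-linear maps $B\to B^\vee$ \cite[\S1]{Ra}. An ideal of $R$ changes the narrow class of $\mathcal P(B)$ by its norm. As $\chi$ takes the value $(-1)^g=-1$ on $-1\in(K\otimes\R)^\times$, it ramifies at a finite prime. Hence the norm maps $\Pic(R)$ onto the narrow class group, of order $h^+$. Write $\cO^\times_+$ for the totally positive units and $\mu(R)$ for the roots of unity. The weighted count for $R$ is then
\[
\frac{|\Pic(R)|}{h^+}\cdot\frac{[\cO_+^\times:N_{E/K}R^\times]}{|\mu(R)|}
=\frac{h_E\,N\ff\prod_{\fl\mid\ff}(1-\chi(\fl)/N\fl)}{h_K\,|\mu(\cO_E)|\,[N_{E/K}\cO_E^\times:\cO^{\times2}]}.
\]
By the class number formula this equals
\[
(2\pi)^{-g}\sqrt{|d_E|/d_K}\;L(1,\chi)\,N\ff\prod_{\fl\mid\ff}(1-\chi(\fl)/N\fl).
\]
Now sum over $\ff\mid\ff_b$, using \eqref{zag} and $|d_E|\,N\ff_b^2=d_K^2N(4p^n-b^2)$. The Euler factor of $L(1,\chi)$ at $p$ is $q/(q-1)$, which gives the stated formula.
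\end{proof}

Let $\mu_{\rm ST}$ be the law of $x_1+\dots+x_g$ under the density $w$. Taking the supremum over all intervals $I\subset\R$, put
\[
\mathcal E(x)=\sup_I\Bigl|\#\Bigl\{v:Nv\le x,\ \frac{\Tr_{K/\Q}a_v}{\sqrt{Nv}}\in I\Bigr\}-\mu_{\rm ST}(I)\,\pi_F(x)\Bigr|.
\]

\begin{thm}\label{ST}
The curve $U$ is geometrically connected, $\End^0_{\overline F}(A)=K$, and the Sato--Tate group of $A$ is $\SU(2)^g$. For large $x$,
\[
\frac{x^{1-\frac1{2g}}}{\log x}\ll\mathcal E(x)\ll x^{1-\frac1{2g}+\eps}+x^{\frac78+\eps}.
\]
In particular $\mathcal E(x)=x^{1-\frac1{2g}+o(1)}$ for $g\ge5$.
\end{thm}
\begin{proof}
We may assume $I\subset[-2g,2g]$. We claim that, uniformly in $I$,
\begin{equation}\label{claim}
S(I):=\sum_{\Tr b\in YI}\nu(b)=Q\mu_{\rm ST}(I)+O\bigl(Q^{1+\eps}(Y^{-1}+Q^{-1/8})\bigr).
\end{equation}
Granting this, $\#U(\F_Q)\sim Q$, so $U$ is geometrically connected. Since $\nu(b)\ll Q^{1/2+\eps}$, Lemmas \ref{mult} and \ref{mono} give the endomorphism algebra and the Sato--Tate group. Summing \eqref{claim} over $n$ gives the upper bound for $\mathcal E(x)$.

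For the lower bound, the normalized trace at $v$ lies in $Nv^{-1/2g}\Z$. So no place of norm at most $x$ falls in the interval $(0,x^{-1/2g})$, whose measure is $\gg x^{-1/2g}$.

We now prove \eqref{claim}. Put
\[
k(\theta)=\sum_{m\in YI\cap\Z}e(-m\theta),
\]
so that $k(\theta)\ll\min(Y,|\theta|^{-1})$ for $|\theta|\le\frac12$. Put $\one=(1,\dots,1)$, and
\[
\widehat w(y)=\int_{\R^g} w(x)e(x\cdot y)\,dx\ll\prod_i(1+|y_i|)^{-3/2}.
\]
Apply Lemma \ref{fourier} with $X=Q^{3/4}$, detect the condition $\Tr b\in YI$ with $k$, and use Poisson summation over $\cO$. This gives
\[
\frac{S(I)}Q=\int_{-1/2}^{1/2}k(\theta)\sum_{\xi\in K}c(\xi)\,\widehat w\bigl(Y(\xi+\theta\one)\bigr)\,d\theta+O(Q^{-1/8+\eps}).
\]

Let $\varphi$ be the density of $\mu_{\rm ST}$; it is Lipschitz. For $\xi=0$ we may extend the integral to $\R$ at a cost $O(Y^{-1})$. We obtain $c(0)Y^{-1}\sum_{m\in YI}\varphi(m/Y)=\mu_{\rm ST}(I)+O(Y^{-1})$.

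Group the non-zero $\xi$ into dyadic ranges $H/2<h(\xi)\le H$, where $h(\xi)$ is the norm of the denominator defined in the appendix. In each range $c(\xi)\ll Q^\eps H^{-3/2}$, and $H\ll X$. A non-zero $\xi$ has $|N\xi|\ge1/(d_Kh(\xi))$, and $h(\xi-\xi')\le h(\xi)h(\xi')$. So each $\xi$ in the range has a coordinate $\gg H^{-1/g}$. Moreover these points are $\delta$-separated in the maximum norm, where $\delta=(d_KH^2)^{-1/g}$.

Suppose that $H>Y$. A cube of side $1/Y$ contains $O(1+H^2Y^{-g})$ of the points. The range therefore contributes
\[
\ll Q^\eps(H^{-3/2}+H^{1/2}Y^{-g})\ll Q^\eps(Y^{-1}+Q^{-1/8}).
\]

Suppose that $H\le Y$, and fix $\theta$. For $\delta\le\rho\le1$, there are $O(H^2\rho^g)$ points at distance about $\rho$ from $-\theta\one$, and $\widehat w\ll(Y\rho)^{-3/2}$ at each. Farther away, each unit cube contains $O(H^2)$ points. So the sum of $|\widehat w|$ over the points at distance at least $\delta$ is $O(H^2Y^{-3/2})$.

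The remaining points lie within $\delta$ of the segment $[-\frac12,\frac12]\one$. There are $O(1/\delta)=O(H^{2/g})$ of them in all. If $\xi_i$ is the largest coordinate of such a point, splitting the integral at $|\theta|=|\xi_i|/2$ gives
\[
\int_{-1/2}^{1/2}\frac{|k(\theta)|\,d\theta}{(1+Y|\xi_i+\theta|)^{3/2}}\ll\frac{\log Q}{Y|\xi_i|}\ll\frac{H^{1/g}\log Q}{Y}.
\]
The range therefore contributes
\[
\ll Q^\eps\bigl(H^{1/2}Y^{-3/2}+H^{3/g-3/2}Y^{-1}\bigr)\ll Q^\eps Y^{-1}.
\]
Summing over the dyadic ranges proves \eqref{claim}.
\end{proof}

\subsection{An asymptotic formula in Murty's problem}
We keep the abelian variety $A$ of Section \ref{GOsec}. With the local factors $\cL_\fl$ of the appendix, define the finite-place factor
\[
\mathfrak S_n=\prod_{l\ne p}\int_{\Z_l}\prod_{\fl\mid l}\cL_\fl(1,b)\,db.
\]

\begin{thm}\label{asym}
We have $\mathfrak S_n\asymp1$. There is $\delta>0$ such that the number of places of degree $n$ with $a_v\in\Q$ is
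\[
\bigl(C\,\mathfrak S_n+O(q^{-\delta n})\bigr)\frac{q^{n(\frac12+\frac1{2g})}}n,
\qquad
C=\frac{p^{g-1}\sqrt{d_K}}{(2\pi)^g}\int_{-2}^2(4-u^2)^{g/2}\,du.
\]
In particular $\Pi(x)\asymp x^{\frac12+\frac1{2g}}/\log x$.
\end{thm}
\begin{proof}
Sum the formula of Proposition \ref{count} over the admissible $b\in\Z$, using Proposition \ref{average}. The number of points of $U(\F_Q)$ with rational trace is $(C\mathfrak S_n+O(Q^{-\delta}))Y^{g+1}$. Remove the $O(Q^{1/2})$ points defined over smaller fields, and divide by $n$.
\end{proof}

\appendix
\section{Appendix: The finite-place factor}
We keep the notation of Section \ref{GOsec}. In this appendix all ideals are prime to $p$, and the Euler factors at $p$ are omitted from $\zeta_K$ and from $L(s,\chi)$. Let $\rho_b(\fm)$ be the number of roots of $x^2-bx+p^n$ modulo $\fm$. Following Zagier \cite{Za}, put
\[
\cL(s,b)=\frac{\zeta_K(2s)}{\zeta_K(s)}\sum_\fm\frac{\rho_b(\fm)}{N\fm^s}=\sum_\fm\frac{\lambda_b(\fm)}{N\fm^s}=\prod_\fl\cL_\fl(s,b).
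\]

Suppose that $\cO_\fl[\varpi]$ has conductor $\fl^k$. Put $T=N\fl^{-s}$ and $Z_k=\sum_i\rho_b(\fl^i)T^i$. Then $Z_0=(1+T)/(1-\chi(\fl)T)$. For $k\ge1$, take as generator of the order a uniformizer times a generator of the order of conductor $\fl^{k-1}$. This shows that $Z_k=1+T+N\fl\,T^2Z_{k-1}$. Since $\cL_\fl=Z_k/(1+T)$, we get
\begin{equation}\label{local}
\cL_\fl(s,b)=\sum_{0\le i<k}N\fl^{\,i(1-2s)}+\frac{N\fl^{\,k(1-2s)}}{1-\chi(\fl)N\fl^{-s}}.
\end{equation}
Hence, for admissible $b$,
\begin{equation}\label{zag}
\cL(s,b)=L(s,\chi)\sum_{\ff\mid\ff_b}N(\ff_b/\ff)^{1-2s}\prod_{\fl\mid\ff}\bigl(1-\chi(\fl)N\fl^{-s}\bigr).
\end{equation}
The conductor of $\chi$ has norm $O(Q)$, and the finite sum is $O(Q^\eps)$ for $\Re s\ge\frac12$.

Fix a smooth function $\eta$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1]$. Let $\widetilde\eta$ be its Mellin transform. For $1\le X\le Q$ and $b\in\cO$ put
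\[
\cL_X(b)=\sum_\fm\frac{\lambda_b(\fm)}{N\fm}\,\eta(N\fm/X)=\frac1{2\pi i}\int_{(2)}\cL(1+z,b)\,\widetilde\eta(z)X^z\,dz.
\]
For $\xi\in K$, let $h(\xi)$ be the norm of the ideal $\{c\in\cO:c\xi\in\fd^{-1}\}$, which we call the denominator of $\xi$.

\begin{lem}\label{fourier}
For admissible $b$, both $\cL(1,b)$ and $\cL_X(b)$ are $O(Q^\eps)$, and they differ by $O(Q^{1/4+\eps}X^{-1/2})$. For all $b\in\cO$,
\[
q\,1_{b\equiv1\ (p)}\,\cL_X(b)=\sum_{\xi\in K/\fd^{-1}}c(\xi)\,e(\Tr\xi b).
\]
Here $c(0)=1+O(X^{-1/3})$ and $c(\xi)\ll Q^\eps h(\xi)^{-3/2}$, and $c(\xi)=0$ when $h(\xi)>qX$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{zag} and the convexity bound, on moving the contour to $\Re z=\eps$ and to $\Re z=-\frac12$.

Let $\xi$ have denominator $\mathfrak n\mid\fm$. The Fourier coefficient of $b\mapsto\rho_b(\fm)$ at $\xi$ is
\[
\frac1{N\fm}\sum_{x\in(\cO/\fm)^\times}e\bigl(-\Tr\xi(x+p^n/x)\bigr)\ll N\mathfrak n^{-1/2+\eps},
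\]
by Weil's bound for the Kloosterman sum modulo $\mathfrak n$. The corresponding coefficient of $\lambda_b(\fm)$ is $O(N\fm^\eps N\mathfrak n^{-1/2})$. Summing over the multiples $\fm$ of $\mathfrak n$ gives the bound for $c(\xi)$. The condition at $p$ only multiplies denominators by a divisor of $p$.

Finally, $\rho_b(\fm)$ has mean $|(\cO/\fm)^\times|/N\fm$. So the means of the $\lambda_b(\fm)$ have Dirichlet series $\zeta_K(2s)/\zeta_K(s+1)$, which equals $1$ at $s=1$. Moving the contour to $\Re z=-\frac13$ gives $c(0)$.
\end{proof}

\begin{pro}\label{average}
We have $\mathfrak S_n\asymp1$. For some $\delta>0$,
\[
\sum_{b\in\Z\ \mathrm{admissible}}w(b\one/Y)\,\cL(1,b)=\frac Yp\,\mathfrak S_n\int_{-2}^2w(u\one)\,du+O(YQ^{-\delta}).
\]
\end{pro}
\begin{proof}
Take $X=Y^{1/4}$. We use the following zero density estimate, the case $\GL_1$ of \cite{TZ}. The primitive finite-order Hecke $L$-functions of $K$ with conductor of norm at most $T$ have in total $O(T^{c\tau})$ zeros with $\Re s\ge1-\tau$ and $|\Im s|\le T$, where $c$ depends only on $K$.

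Take $T=4^gQ$, and fix $\tau>0$ so small that only $O(Y^{1/2})$ characters have such a zero. Each of them comes from $O(1)$ integers $b$. Indeed, as $g$ is odd, $E$ determines the field $\Q(\varpi)$, and in it $\varpi$ generates the $n$-th power of a prime above $p$. For the other characters, the Borel--Carath\'eodory and three circles theorems give $L(s,\chi)\ll Q^\eps$ for $\Re s\ge1-\tau/2$ and $|\Im s|\le Q$. For the corresponding $b$ we get $\cL(1,b)=\cL_X(b)+O(Q^\eps X^{-\tau/2})$. So we may replace $\cL(1,b)$ by $\cL_X(b)$ throughout.

The function $\lambda_b(\fm)$ of $b\in\Z$ has period $N\fm$ and size $O(N\fm^{1+\eps})$. Let $\overline\lambda(\fm)$ be its mean. Summing over residue classes turns our sum into
\[
\frac Yp\int_{-2}^2w(u\one)\,du\cdot\sum_\fm\frac{\overline\lambda(\fm)}{N\fm}\,\eta(N\fm/X)+O(X^{2+\eps}).
\]
By the Chinese remainder theorem,
\[
\sum_\fm\frac{\overline\lambda(\fm)}{N\fm^s}=\prod_{l\ne p}Z_l(s),\qquad Z_l(s)=\int_{\Z_l}\prod_{\fl\mid l}\cL_\fl(s,b)\,db.
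\]

Let $\Re s\ge\frac34$. By \eqref{local} the integrand is $O(1)$. Suppose that $l\nmid2d_K$, and put $\Delta=b^2-4p^n$. The set where $l^2\mid\Delta$ has measure at most $2/l^2$. Outside it the integrand is
\[
1+r_l\Bigl(\frac\Delta l\Bigr)l^{-s}+O(l^{-3/2}),
\]
where $r_l$ is the number of primes of degree one above $l$. The Legendre symbol has mean $-1/l$. Hence $Z_l(s)=1+O(l^{-3/2})$, uniformly in $n$.

So the product is holomorphic and bounded for $\Re s\ge\frac34$, and the sum over $\fm$ is $\mathfrak S_n+O(X^{-1/4})$. Finally, \eqref{local} gives $Z_l(1)\ge(1+1/l)^{-g}$, and therefore $\mathfrak S_n\asymp1$.
\end{proof}

\end{document}
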